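\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\RR{{\cal R}}
\def\FF{{\cal F}}
\def\GG{{\cal G}}
\def\DD{{\cal D}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf Two-sided Green function estimates for killed subordinate Brownian motions without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove sharp two-sided Green function estimates for every subordinate Brownian motion that is not a compound Poisson process, in every bounded $C^{1,\rm Dini}$ domain and in every dimension. No scaling, regularity or transience condition is imposed on the Laplace exponent $\phi$. The estimates are written in terms of the jumps of the subordinator. They yield a necessary and sufficient condition on $\phi$ for the validity of the estimate of Kim, Song and Vondra\v{c}ek in dimensions $d\ge2$. The upper half of that estimate always holds. For $d\ge3$ the lower half always holds up to a logarithmic factor, and this loss occurs for a complete Bernstein function.
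\end{abstract}

\section{Introduction}

Sharp bounds on the Green function of a jump process in a smooth open set go back to Chen and Song \cite{CS} and Kulczycki \cite{Ku}, who treated isotropic stable processes. These are the basic examples of subordinate Brownian motions. Let $W$ be a Brownian motion in $\R^d$ with generator $\Delta$, and let $S$ be an independent subordinator with Laplace exponent
$$
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds).
$$
The subordinate Brownian motion is $X_t=W_{S_t}$. We assume throughout that $\phi$ is unbounded. This excludes only compound Poisson processes, which have no transition density. Put $g(s,r):=(4\pi s)^{-d/2}e^{-r^2/(4s)}$. The transition density, Green function and L\'evy density of $X$ have the radial profiles
$$
p(t,r)=\E\, g(S_t,r),\qquad G(r)=\int_0^\infty p(t,r)\,dt,\qquad j(r)=\int g(s,r)\,\mu(ds).
$$
For an open set $D$, let $G_D$ be the Green function of $X$ killed upon leaving $D$, and set
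$$
\delta_D(x):={\rm dist}(x,D^c),\qquad V(r):=\phi(r^{-2})^{-1/2},\qquad
\Pi(x,y):=1\wedge\frac{V(\delta_D(x))V(\delta_D(y))}{V(|x-y|)^2}.
$$
Kim, Song and Vondra\v{c}ek \cite[Theorem 1.1]{KSV} proved that
\begin{equation}\label{e:KSV}
G_D(x,y)\asymp \Pi(x,y)\,G(|x-y|),\qquad x,y\in D,
\end{equation}
in bounded $C^{1,1}$ open sets. They assumed that $\phi$ is a complete Bernstein function comparable at infinity to a regularly varying function of index $\alpha/2$, $0<\alpha<2\wedge d$, together with a transience condition when $d\le2$.

The class of processes has since been enlarged several times. The heat kernel estimates of \cite{BGR1,CKS} allow two-sided weak scaling with orders in $(0,2)$. Kim and Mimica reached order zero in \cite{KM1}, under scaling conditions on $\phi'$, and order two in \cite{KM2}, under scaling conditions on $\phi(\lambda)-\lambda\phi'(\lambda)$. Unimodal processes with a weakly scaling L\'evy density were treated in \cite{GK} for the half-space and in \cite{CKK} for $C^{1,1}$ sets. Processes with a Gaussian part were studied in \cite{KSV2} and, in $C^{1,\alpha}$ sets, in \cite{Wa}. Two related lines of work concern boundary decay rather than the Green function. Mean exit times were estimated without scaling, for special subordinators among others, in \cite{BGR2}. Operators of order $2s$ in domains of Dini type are the subject of \cite{GR}.

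All the Green function estimates just listed need a scaling condition or a Gaussian part. The usual tools are not available in general, since the Harnack inequality fails for some subordinate Brownian motions \cite{Ma}. The aim of this paper is to remove these assumptions, and to weaken the smoothness of $D$ at the same time.

We call a bounded open set $D$ a $C^{1,\rm Dini}$ open set if $D=\{\psi>0\}$ for some $\psi\in C^1(\R^d)$ whose gradient is bounded, does not vanish on $\partial D$, and has a modulus of continuity $\omega$ with $\int_0^1\omega(u)u^{-1}du<\infty$. By a partition of unity, this agrees with the definition by local graphs. Bounded $C^{1,\alpha}$ open sets, $0<\alpha\le1$, are examples.

Our estimates use the random Bernstein function
$$
\phi_t(\lambda):=bt\lambda+\sum_{s\le t}\big(1-e^{-\lambda (S_s-S_{s-})}\big),
$$
whose mean is $t\phi(\lambda)$. For $a_1,a_2,r>0$ define $\lambda_t:=(\sqrt{S_t}+a_1+a_2)^2/S_t^2$ and
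\begin{equation}\label{e:defG}
\Theta_t:=\prod_{i=1}^2\Big(1\wedge\frac{\phi_t(\lambda_t)}{\phi_t(a_i^{-2})}\Big)^{1/2},\qquad
\GG(a_1,a_2,r):=\int_0^\infty\E\big[g(S_t,r)\,\Theta_t\big]\,dt .
\end{equation}

\begin{thm}\label{t:main}
Let $d\ge1$, let $X$ be a subordinate Brownian motion with unbounded $\phi$, and let $D\subset\R^d$ be a bounded $C^{1,\rm Dini}$ open set. If $\mu=0$, assume that $D$ is connected. There is $C_1=C_1(\phi,D)>1$ such that for all distinct $x,y\in D$,
$$
C_1^{-1}\,\GG\big(\delta_D(x),\delta_D(y),|x-y|\big)\le G_D(x,y)\le C_1\,\GG\big(\delta_D(x),\delta_D(y),|x-y|\big).
$$
\end{thm}

For $\phi(\lambda)=\lambda$ we have $\Theta_t\asymp1\wedge(a_1a_2/t)$, and the theorem gives the classical Brownian estimates. Already in this case the Dini condition cannot be weakened, because for convex domains it is necessary for the Hopf--Oleinik lemma \cite{AN}.

The function $\GG$ is an expectation over the subordinator and is not in closed form. The next two theorems turn it into explicit bounds. Put
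$$
K(r):=\int_0^\infty p(t,r)\,\frac{dt}{t},\qquad r>0 .
$$
This integral is always finite.

\begin{thm}\label{t:iff}
Let $X$ and $D$ be as in Theorem \ref{t:main}.

{\rm (i)} There is $C_2=C_2(\phi,D)>1$ such that for $x,y\in D$ with $r=|x-y|>0$,
$$
C_2^{-1}\,\Pi(x,y)\,V(r)^2K(r)\le G_D(x,y)\le C_2\,\Pi(x,y)\,G(r).
$$

{\rm (ii)} Let $X$ be transient. Then \eqref{e:KSV} holds in $D$ if
\begin{equation}\label{e:crit}
\sup_{0<r\le1}\frac{G(r)}{V(r)^2K(r)}<\infty .
\end{equation}
For $d\ge2$, condition \eqref{e:crit} is also necessary for \eqref{e:KSV} to hold in $D$.

{\rm (iii)} Condition \eqref{e:crit} holds if $G\le c\,jV^4$ on $(0,1]$. It also holds if $d\ge3$ and $G(r)\le c\,G(2r)$ for $r\in(0,1]$.
\end{thm}

The known estimates of $G$ and $j$ give $G\asymp jV^4$ near zero in the setting of \cite{KSV}, and also under conditions (A-1)--(A-4) of \cite{KM1}. So Theorem \ref{t:iff} extends the main estimates of those papers to $C^{1,\rm Dini}$ sets, and shows that condition (A-5) of \cite{KM1} is not needed. For $d\ge3$, a weak lower scaling condition on $\phi$ at infinity gives $G(r)\asymp r^{-d}V(r)^2$ near zero \cite{G}. Hence this condition alone implies \eqref{e:KSV}. In full generality \eqref{e:KSV} is false, and the size of the worst failure is as follows.

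\begin{thm}\label{t:log}
Let $d\ge3$.

{\rm (i)} For $X$ and $D$ as in Theorem \ref{t:main} there is $C_3=C_3(\phi,D)>0$ such that, with $r=|x-y|>0$,
$$
G_D(x,y)\ge C_3\,\Pi(x,y)\Big(G(2r)\vee\frac{G(r)}{\log(e+1/r)}\Big).
$$

{\rm (ii)} There is an unbounded complete Bernstein function $\phi$ with $b=0$ for which the following holds. Every bounded $C^{1,\rm Dini}$ open set $D$ contains points $x_n\ne y_n$ such that $|x_n-y_n|\to0$ and
$$
G_D(x_n,y_n)\le c\,\Pi(x_n,y_n)\,\frac{G(|x_n-y_n|)}{\log(1/|x_n-y_n|)} .
$$
\end{thm}

The proof of Theorem \ref{t:main} uses neither Harnack inequalities nor barriers for the generator. It has two ingredients.

First we freeze the subordinator. Then $X$ becomes a Brownian motion observed on a closed set of times. We estimate the probability that a Brownian bridge is in $D$ at all these times, with constants that do not depend on the set. The curvature of $\partial D$ acts as a moving boundary. We remove it by a Cameron--Martin shift, whose cost is controlled by comparison with the three-dimensional Bessel process. For continuous observation, the integral test for moving boundaries is due to Uchiyama \cite{Uc}, and its link with Bessel repulsion is due to Aurzada and Kramm \cite{AK}. The FKG and Pr\'ekopa inequalities make the argument uniform in the set of times.

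Then we average over the order of the jumps of $S$, keeping their sizes fixed. This step rests on Spitzer's combinatorial lemma \cite{Sp}, in the stick-breaking form developed in \cite{PU,AU}.

Section 2 contains the tools. Section 3 treats the Brownian bridge, and Section 4 carries out the averaging and proves Theorem \ref{t:main}. Theorems \ref{t:iff} and \ref{t:log} are proved in Section 5.

The letters $c,c_0,c_1,\dots$ denote positive constants. Numbered ones keep their values within a proof, while $c$ may change at each occurrence. We write $f_1\asymp f_2$ if $c^{-1}f_1\le f_2\le cf_1$. Whenever $x,y\in D$ are given, we put $a_1=\delta_D(x)$, $a_2=\delta_D(y)$ and $r=|x-y|$.

\section{Preliminaries}

Since $\phi$ is unbounded, $S$ is strictly increasing. Its potential measure is denoted by $U$. Both $\varphi=\phi$ and $\varphi=\phi_t$ satisfy
$$
(1\wedge \theta)\varphi(\lambda)\le\varphi(\theta\lambda)\le(1\vee \theta)\varphi(\lambda),\qquad\theta,\lambda>0,
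$$
and $1-e^{-\lambda S_t}\le\phi_t(\lambda)\le\lambda S_t$. We use these inequalities without comment. Put $\Gamma_t:=\prod_{i=1}^2(1+\phi_t(a_i^{-2}))^{-1/2}$. As $\lambda_t\ge1/S_t$, we have $\phi_t(\lambda_t)\ge1-e^{-1}$. Therefore, with absolute constants,
\begin{equation}\label{e:ThGa}
c^{-1}\Gamma_t\le\Theta_t\le c\,\phi_t(\lambda_t)\Gamma_t\le 2c\Big(1+\frac{(a_1+a_2)^2}{S_t}\Big)\Gamma_t .
\end{equation}

Let $H_t\ge0$ be a function of the jump sizes of $S$ on $[0,t]$, and let $H_t^u$ be its value after one more jump of size $u$ is added. The Mecke formula for Poisson point processes gives, for a positive function $\lambda(\cdot)$,
\begin{equation}\label{e:mecke}
\E\big[H_t\,\phi_t(\lambda(S_t))\big]=tb\,\E[H_t\lambda(S_t)]+t\int\E\big[H_t^u\,(1-e^{-u\lambda(S_t+u)})\big]\mu(du).
\end{equation}

\begin{lemma}\label{l:mecke}
Let $u_0\in(0,\infty]$ and $\theta\in(0,1]$. Suppose that $H^u_t\ge\theta H_t$ for all finite $u\le u_0$. If $\phi(\lambda)\ge2\mu(u_0,\infty)$, then
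$$
\E\Big[\frac{H_t}{1+\phi_t(\lambda)}\Big]\le\frac{2\,\E H_t}{\theta t\phi(\lambda)} .
$$
If both $\lambda=a_1^{-2}$ and $\lambda=a_2^{-2}$ satisfy the condition, then $\E[H_t\Gamma_t]\le 2V(a_1)V(a_2)\E H_t/(\theta t)$.
\end{lemma}

\pf Apply \eqref{e:mecke} to $H_t/\phi_t(\lambda)$ and keep only $u\le u_0$. Adding a jump raises $\phi_t(\lambda)$ by at most $1$, so
$$
\E H_t\ge\theta t\big(\phi(\lambda)-\mu(u_0,\infty)\big)\,\E\big[H_t/(1+\phi_t(\lambda))\big].
$$
The second claim follows by the Cauchy--Schwarz inequality. \qed

The condition on $\lambda$ is void for $u_0=\infty$. For $u_0=r^2$ it holds when $\phi(\lambda)\ge4\phi(r^{-2})$. We have $\E[1\wedge S_t]\le2t\phi(1)$, and the lemma with $H_t=1$ gives $\E(1+\phi_t(1))^{-1/2}\le(t\phi(1)/2)^{-1/2}$. Hence
\begin{equation}\label{e:finite}
\int_0^\infty\E H^*_t\,\frac{dt}t<\infty,\qquad\text{where } H_t^*:=\frac{1\wedge S_t}{(1+\phi_t(1))^{1/2}} .
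\end{equation}
For fixed $r>0$, both $g(S_t,r)$ and $g(S_t,r)/S_t$ are at most $c(r)H^*_t$. In particular $K(r)<\infty$.

\medskip
Next let $B$ be a one-dimensional Brownian motion with $B_0=0$ and $\E B_s^2=2s$. For a closed set $\RR\subset[0,\infty)$ put
$$
F_\RR(a,t):=\P\big(a+B_s\ge0\text{ for all }s\in\RR\cap[0,t]\big),\qquad a>0,\ 0<t\le\infty .
$$
We need two classical inequalities. Let $f$ be continuous and $A=\{B\ge f\text{ on }\RR\}$, with $\P(A)>0$.
\begin{itemize}
\item[(FKG)] Increasing functionals of $B$ are positively correlated under $\P(\cdot\,|A)$, and in particular under $\P$.
\item[(P)] For continuous $h$, the function $\theta\mapsto\P(B\ge f+\theta h\text{ on }\RR)$ is log-concave on $\R$.
\end{itemize}
For finitely many times, the density of $B$ is log-supermodular and log-concave, and $A$ is a convex sublattice. So (FKG) is the FKG inequality for log-supermodular densities \cite{KR}, and (P) is Pr\'ekopa's theorem \cite{Pr}. The cases used below follow by passing to the limit along finite sets of times.

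Let $h_t(s):=\sqrt t\wedge(s/\sqrt t)$. We say that $h$ has \emph{weight at most $\eps$} if $h=\sum_k\eps_kh_{t_k}$ with $t_k>0$, $\eps_k\ge0$ and $\sum_k\eps_k\le\eps$. In that case $h(s)\le\eps\sqrt s$ and $\|h'\|_{L^2}\le\eps$.

\begin{lemma}\label{l:moving}
Let $\RR$ be compact, $a>0$ and $A=\{a+B\ge0\text{ on }\RR\}$.

{\rm (a)} $\E[\sup_{s\le t}B_s\,|\,A]\le5\sqrt t$ for every $t>0$.

{\rm (b)} If $h$ has weight at most $\eps$, then
$$
\P(a+B\ge h\text{ on }\RR)\ge e^{-3\eps-\eps^2}\P(A),\qquad \P(a+B\ge-h\text{ on }\RR)\le e^{3\eps}\P(A).
$$
\end{lemma}

\pf (a) For $n\ge\max\RR$, the event $A_n=\{a+B\ge0\text{ on }[0,n]\}$ is increasing and contained in $A$. By (FKG), the expectation in (a) is at most $\E[\sup_{s\le t}B_s\,|A_n]$. As $n\to\infty$, the density of $\P(\cdot\,|A_n)$ on the paths up to time $t$ converges to $\1_{A_t}(a+B_t)/a$, and it is dominated by a multiple of this limit. Under the limit law, $a+B$ is the Bessel process $|ae+\vec B|$, where $\vec B$ is a three-dimensional Brownian motion and $|e|=1$. Doob's inequality gives $\E\sup_{s\le t}|\vec B_s|\le2\sqrt{6t}$.

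(b) Let $I(\theta)=\log\P(a+B\ge\theta h\text{ on }\RR)$. Note that $\int h'\,dB=\sum_k\eps_kB_{t_k}/\sqrt{t_k}$. For $\theta>0$, the Cameron--Martin formula, Jensen's inequality and (a) give
$$
I(\theta)-I(0)\ge-\frac\theta2\,\E\Big[\int h'\,dB\,\Big|\,A\Big]-\frac{\theta^2}4\|h'\|_{L^2}^2\ge-3\theta\eps-\theta^2\eps^2 .
$$
The first bound is the case $\theta=1$. By (P), $I(-1)-I(0)\le(I(0)-I(\theta))/\theta$. Letting $\theta\downarrow0$ gives the second. \qed

\begin{lemma}\label{l:doubling}
For every closed $\RR$, $a>0$, $0<t\le t'<\infty$ and $\theta\ge1$,
$$
F_\RR(a,t)\le4(t'/t)^{1/2}F_\RR(a,t'),\qquad F_\RR(\theta a,t)\le c(\theta)F_\RR(a,t).
$$
\end{lemma}

\pf The first bound follows from (FKG) and $\P(B\ge0\text{ on }[t,t'])=\pi^{-1}\arcsin\sqrt{t/t'}$. For the second, suppose that $\theta a+B\ge\theta h_{a^2}$ on $\RR\cap[0,t]$ and $B\ge-a$ on $[0,a^2]$. Then $a+B\ge0$ on $\RR\cap[0,t]$. Now apply (FKG) and Lemma \ref{l:moving}(b). \qed

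Finally we recall stick-breaking. Put $l_0=v$ and $l_k=\upsilon_kl_{k-1}$, where the $\upsilon_k$ are independent and uniform on $(0,1)$. The intervals $(l_k,l_{k-1}]$, $k\ge1$, are the \emph{sticks} of $[0,v]$. If $v$ is itself exponential with mean $s$, their lengths form a Poisson point process with intensity $e^{-u/s}du/u$; see \cite{PU}. The next lemma is known \cite{Sp,AU}, and we include its short derivation.

\begin{lemma}\label{l:stick}
Let $Y$ be a c\`adl\`ag process on $[0,v]$ with exchangeable increments and $Y_0=0$, continuous in probability and independent of the sticks. Then $M_v:=-\inf_{[0,v]}Y$ has the same law as $\sum_{k\ge1}(Y_{l_{k-1}}-Y_{l_k})^-$.
\end{lemma}

\pf Take $n$ real numbers in uniformly random order. By \cite[Theorem 2.2]{Sp}, minus the minimum of their partial sums (including $0$) has the law of $\sum_C(\text{sum over }C)^-$, where $C$ runs over the cycles of a uniform permutation. The cycle containing $1$ has uniform length, and the permutation is uniform on the remaining elements. Apply this to the increments of $Y$ over $n$ equal intervals and let $n\to\infty$. It follows that $M_v$ has the law of $(Y_v-Y_{l_1})^-+M_{l_1}$. Given $l_1$ and $Y_v-Y_{l_1}$, the increments of $Y$ on $[0,l_1]$ are still exchangeable, so we may iterate. The remainder $M_{l_k}$ tends to $0$. \qed

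\section{Brownian bridge estimates on bounded $C^{1,\rm Dini}$ open sets}

Let $D=\{\psi>0\}$ be a bounded $C^{1,\rm Dini}$ open set. In this section the constants depend only on $D$. In particular, they do not depend on the set of times $\RR$.

We have $\psi\asymp\delta_D$ on $D$. The modulus $\omega(u)=\sup_{|z-z'|\le u}|\nabla\psi(z)-\nabla\psi(z')|$ is bounded, nondecreasing and subadditive. With $\Omega(u):=u\,\omega(u)$, it follows that
\begin{equation}\label{e:omega}
\omega(\xi u)\le(1+\xi)\omega(u),\qquad\Omega(u+v)\le2\Omega(u)+2\Omega(v),\qquad\omega(u)\le\frac{c}{\log(e+1/u)} .
\end{equation}
The last bound holds because $\omega(u)\log(1/u)\le\int_u^1\omega(v)v^{-1}dv$ for $u<1$.

Fix $x,y\in D$ and $T>0$. For $0\le s\le T$ put
$$
x_s:=x+\frac sT(y-x),\qquad L(s):=\Big(1-\frac sT\Big)\psi(x)+\frac sT\psi(y),\qquad \ell:=\frac{T}{\sqrt T+a_1+a_2}.
$$
Expanding $\psi(x_s+w)$ and $\psi(y)$ around $x$ gives
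\begin{equation}\label{e:taylor}
|\psi(x_s+w)-L(s)-\nabla\psi(x)\cdot w|\le2\Omega(|w|)+3\Omega(r)s/T .
\end{equation}

Choose $\psi_0,\kappa_0,R_0>0$ such that $|\nabla\psi|\ge\kappa_0$ on $\{0<\psi\le\psi_0\}$ and $8\omega(R_0)\le\kappa_0$. When $\psi(x)\le\psi_0$, we use coordinates $w=(\wt w,w_d)$ in which $\nabla\psi(x)=\kappa e_d$ with $\kappa\ge\kappa_0$. (If $d=1$, then $\wt w=0$.) Put $P(s,\wt w):=4\Omega(|\wt w|)+3\Omega(r)s/T$. By \eqref{e:omega} and \eqref{e:taylor},
\begin{equation}\label{e:taylor2}
|\psi(x_s+w)-L(s)-\kappa w_d|\le\tfrac\kappa2|w_d|+P(s,\wt w)\qquad\text{if }|w_d|\le R_0 .
\end{equation}
Considering $w_d\ge0$ and $w_d<0$ separately, we obtain
\begin{align}
x_s+w\in D,\ \ w_d\ge-R_0\quad&\Longrightarrow\quad w_d\ge-\tfrac2\kappa\big(L(s)+P(s,\wt w)\big),\label{e:out}\\
|w_d|\le R_0,\ \ w_d\ge\tfrac2\kappa P(s,\wt w)-\tfrac1{3\kappa}L(s)\quad&\Longrightarrow\quad x_s+w\in D.\label{e:in}
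\end{align}

The Dini condition controls the tangential part of $W=(\wt W,W^d)$, where $W_0=0$. Given $t>0$, let
$$
t_k=4^{-k}t,\qquad\xi_k=t_k^{-1/2}\sup_{s\le t_k}|\wt W_s|,\qquad\eps_k=4\xi_k(1+\xi_k)\,\omega(\sqrt{t_k}),\qquad k\ge0 .
$$
For $s\in[t_{k+1},t_k]$ we have $\Omega(|\wt W_s|)\le\eps_k\sqrt{t_k}/4\le\eps_kh_{t_k}(s)$. Hence
\begin{equation}\label{e:tang}
\text{on }[0,t],\ \ \Omega(|\wt W_s|)\text{ is bounded by a function of weight at most }\eps(t):=\sum_k\eps_k .
\end{equation}
The $\xi_k$ have a common law with Gaussian tails, and $\eta(t):=\sum_k\omega(\sqrt{t_k})\to0$ as $t\to0$. By Jensen's inequality, for each fixed $\theta>0$,
\begin{equation}\label{e:expmom}
\E e^{\theta\eps(t)}\le\E e^{4\theta\eta(t)\xi_0(1+\xi_0)}\longrightarrow1\qquad\text{as }t\to0 .
\end{equation}

For a closed set $\RR\subset[0,\infty)$ and $t\le T$, let
$$
E_t:=\{x_s+W_s\in D\text{ for all }s\in\RR\cap[0,t]\}.
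$$
In the next two lemmas, $t_*\in(0,1/3]$ is a sufficiently small constant.

\begin{lemma}\label{l:upper}
If $t\le t_*\wedge T$, then $\P(E_t)\le c\,F_\RR(a_1,t)\exp\big(c\,(a_2+\Omega(r))\sqrt t/T\big)$.
\end{lemma}

\pf If $\psi(x)>\psi_0$, then $F_\RR(a_1,t)$ is bounded below and there is nothing to prove. Otherwise let
$$
E^*_t:=\big\{W^d_s\ge-\tfrac2\kappa\big(L(s)+P(s,\wt W_s)\big)\text{ for all }s\in\RR\cap[0,t]\big\}.
$$
On $[0,t]$ we have $s=\sqrt t\,h_t(s)$. So by \eqref{e:tang}, $\frac2\kappa(L+P)\le c_1a_1+h$ there, where $h$ has weight at most $c_1\big(\eps(t)+(a_2+\Omega(r))\sqrt t/T\big)$. Condition on $\wt W$ and apply Lemma \ref{l:moving}(b), and then use \eqref{e:expmom} and Lemma \ref{l:doubling}. This gives
$$
\P(E_t^*)\le\Xi:=c_2F_\RR(a_1,t)\exp\big(3c_1(a_2+\Omega(r))\sqrt t/T\big).
$$
The same bound for $t_k$, together with Lemma \ref{l:doubling}, gives $\P(E^*_{t_k})\le4\cdot2^k\,\Xi$.

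Let $\zeta$ be the hitting time of $-R_0$ by $W^d$. By \eqref{e:out},
$$
E_t\subset E_t^*\cup\bigcup_{k\ge1}\big(E^*_{t_k}\cap\{\zeta\le t_{k-1}\}\big).
$$
Given $\wt W$, the event $E^*_{t_k}$ is increasing in $W^d$ and $\{\zeta\le t_{k-1}\}$ is decreasing. By (FKG), the $k$-th term has probability at most $4\cdot2^k\,\Xi\cdot2t_{k-1}/R_0^2$. The sum over $k$ is at most $c\,\Xi$. \qed

\begin{lemma}\label{l:lower}
There is $C_4>0$ such that, if $t\le t_*\wedge(T/3)$ and $\Omega(r)\sqrt t\le T$, then
$$
\P\big(E_t,\ |W_t|\le C_4\sqrt t,\ \psi(x_t+W_t)\ge9\sqrt t\,\big)\ge c\,F_\RR(a_1,\ell^2).
$$
\end{lemma}

\pf Suppose first that $\psi(x)>\psi_0$. On the event $\{\sup_{s\le t}|W_s|\le\sqrt t\}$, \eqref{e:taylor} gives $\psi(x_s+W_s)\ge\frac23\psi_0-c\sqrt t\ge9\sqrt t$ for all $s\le t$. This proves the claim in this case.

Now let $\psi(x)\le\psi_0$. By \eqref{e:expmom}, the event $\{\eps(t)\le1,\ \xi_0\le c_0\}$ has probability at least $1/2$ for a suitable $c_0$. Fix a path $\wt W$ in this event and write $B=W^d$. There is a function $h$ of weight at most $c_1$ such that for $s\le t$,
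$$
\tfrac2\kappa P(s,\wt W_s)\le h(s)\le c_1\sqrt s,\qquad \tfrac1{3\kappa}L(s)\ge c_2\big(a_1+(a_1+a_2)s/T\big).
$$
The second bound uses $1-s/T\ge1/3+s/T$. Put $\RR'=\RR\cap[0,t\wedge\ell^2]$ and $A=\{c_2a_1+B\ge0\text{ on }\RR'\}$. Consider the increasing events
\begin{align*}
A_1&=\{c_2a_1+B\ge h\text{ on }\RR'\},\\
A_2&=\{B_s\ge(c_1+c_2)\sqrt s-c_2s/\ell\text{ for all }s\ge\ell^2\},\\
A_3&=\{\inf\nolimits_{s\le t}B_s\ge-\sqrt t,\ \ B_t\ge(c_1+18/\kappa_0)\sqrt t\,\}.
\end{align*}
By scaling, $\P(A_2)$ and $\P(A_3)$ are positive constants. So (FKG) and Lemma \ref{l:moving}(b) give $\P(A_1\cap A_2\cap A_3)\ge c_3\P(A)$. Let $A_4=\{\sup_{s\le t}B_s\le10\sqrt t/c_3\}$. By Lemma \ref{l:moving}(a), $\P(A\setminus A_4)\le c_3\P(A)/2$. Since $A_1\subset A$, Lemma \ref{l:doubling} yields
$$
\P(A_1\cap A_2\cap A_3\cap A_4)\ge\tfrac12c_3\P(A)\ge c\,F_\RR(a_1,\ell^2).
$$

On this intersection, $|W_t|\le C_4\sqrt t$ for a suitable $C_4$, and $|B_s|\le R_0$ for $s\le t$ if $t_*$ is small. The hypothesis of \eqref{e:in} holds for $s\in\RR'$ by $A_1$. It holds for $\ell^2<s\le t$ by $A_2$, because $s/\ell\le\sqrt s+(a_1+a_2)s/T$. Thus $E_t$ occurs. Finally, \eqref{e:taylor2} and $A_3$ give $\psi(x_t+W_t)\ge\frac\kappa2(B_t-c_1\sqrt t)\ge9\sqrt t$. \qed

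For closed $\RR\subset[0,T]$, let $Q_\RR(x,y)$ be the probability that the Brownian bridge from $x$ to $y$ of duration $T$ lies in $D$ at all times in $\RR$. Put
$$
\FF_\RR(u):=F_\RR(a_1,u)\,F_{T-\RR}(a_2,u),\qquad m(\RR):=\big|\{s\in[0,T]:{\rm dist}(s,\RR)\le1/2\}\big| .
$$

\begin{prop}\label{p:bridge}
There is $T_0\in(0,1]$ with the following properties.

{\rm (a)} If $T\le T_0$, then $Q_\RR(x,y)\le c\,e^{c\,\Omega(r)/\sqrt T}\FF_\RR(\ell^2)$.

{\rm (b)} If $\Omega(r)^2\le T\le T_0$, or if $1\le T\le2$ and $D$ is connected, then $Q_\RR(x,y)\ge c^{-1}\FF_\RR(\ell^2)$.

{\rm (c)} If $T>T_0$, then $g(T,r)\,Q_\RR(x,y)\le c\,e^{-m(\RR)/c}\FF_\RR(T_0)$.
\end{prop}

\pf Take $T_0\le3t_*$ and $t\le T/3$. Let $W'$ be an independent copy of $W$. Define $E'_t$ like $E_t$, but with $(y,x,T-\RR,W')$ in place of $(x,y,\RR,W)$. Splitting the bridge at the times $t$ and $T-t$ gives
\begin{equation}\label{e:split}
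Q_\RR(x,y)=\E\Big[\1_{E_t}\1_{E'_t}\,\frac{g(T-2t,|W_t-W'_t|)}{g(T,0)}\,Q'(z,z')\Big].
\end{equation}
Here $z=x_t+W_t$ and $z'=x_{T-t}+W'_t$, and $Q'(z,z')$ is the probability that the bridge from $z$ to $z'$ over $[t,T-t]$ is in $D$ on $\RR\cap[t,T-t]$.

(a) The ratio in \eqref{e:split} is at most $3^{d/2}$. Take $t=\ell^2/3$, so that $a_i\sqrt t\le T$ and $t\le T/3$. Apply Lemma \ref{l:upper} to $E_t$ and $E_t'$, and then Lemma \ref{l:doubling}.

(b) Take $t=T/3$ in the first case and $t=t_*\wedge\Omega({\rm diam}\,D)^{-2}$ in the second. Restrict \eqref{e:split} to the event of Lemma \ref{l:lower} and its analogue for $W'$. There the ratio is bounded below, so it remains to bound $Q'(z,z')$ from below.

In the first case, $|z-z'|\le r+2C_4\sqrt t$ and $\Omega(r)\le\sqrt{3t}$. If $T_0$ is small, then on the segment $[z,z']$ we have
$$
\psi\ge9\sqrt t-2\Omega(|z-z'|)\ge9\sqrt t-4\Omega(r)-4\Omega(2C_4\sqrt t)\ge\sqrt t .
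$$
So a $c\sqrt t$-neighbourhood of the segment lies in $D$. The middle bridge has duration $t$, and it stays in this neighbourhood with probability bounded below.

In the second case, $z$ and $z'$ lie in a fixed compact subset of $D$ and $T-2t\in[1/3,2]$. The bound follows because the Dirichlet heat kernel of $\Delta$ in the connected set $D$ is continuous and positive.

(c) Take $t=T_0/3$. Let $k(z,z')$ be the density at $z'$, at time $T-t$, of a Brownian motion started from $z$ at time $t$ and required to be in $D$ on $\RR\cap[t,T-t]$. Use the Markov property at $t$ and $T-t$, then Lemma \ref{l:upper} for the pairs $(x,x)$ and $(y,y)$, and then Lemma \ref{l:doubling}. This gives
$$
g(T,r)Q_\RR(x,y)\le c\,\FF_\RR(T_0)\,\sup k .
$$
Let $N$ be the largest number of points of $\RR\cap[t,T-t]$ with mutual distances at least $1$. Then $m(\RR)\le3N+2$. Since $D$ is bounded, $\theta:=\sup\{\P(z+W_s\in D):z\in\R^d,\ s\ge1\}<1$.

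If $N\le1$, then $k\le g(t,0)$. If $N\ge2$, keep the constraint only at these $N$ times. Bound the transition density between the last two of them by $g(1,0)$, and each of the $N-2$ earlier transitions between them by $\theta$. This gives $k\le g(1,0)\theta^{N-2}$. \qed

\section{Green function estimates on bounded $C^{1,\rm Dini}$ open sets}

We first average $\FF_\RR$ over the order of the jumps. Let $\beta\ge0$, and let $(s_j)$ be a summable family of positive numbers, which is infinite if $\beta=0$. With $U_j$ independent and uniform on $[0,1]$, put
$$
\sigma_v=\beta v+\sum_js_j\1_{\{U_j\le v\}},\qquad T=\sigma_1,\qquad\varphi(\lambda)=\beta\lambda+\sum_j(1-e^{-\lambda s_j}).
$$
Conditionally on its jump sizes, $(S_{tv})_{v\in[0,1]}$ is such a process, with $\varphi=\phi_t$. The constants in the next two results are absolute.

\begin{lemma}\label{l:blocks}
Let $v_1,v_2>0$ and $v_1+v_2\le1$. Let $\RR_1$ and $\RR_2$ be the closures of $\{\sigma_v:v\le v_1\}$ and $\{T-\sigma_{1-v}:v\le v_2\}$. Then for all $a_1,a_2>0$,
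$$
\E\prod_{i=1}^2F_{\RR_i}(a_i,\infty)\asymp\prod_{i=1}^2\big(1+v_i\varphi(a_i^{-2})\big)^{-1/2}.
$$
\end{lemma}

\pf Let $Y=B\circ\sigma$, with $B$ independent of $\sigma$, and take disjoint intervals $I_1,I_2\subset[0,1]$ of lengths $v_1,v_2$. Let $M_i$ be minus the infimum over $I_i$ of the increment of $Y$ from the left end of $I_i$. By exchangeability, the left side equals $\P(M_1\le a_1,\,M_2\le a_2)$.

Given which $U_j$ fall in $I_1$ and which in $I_2$, the two pieces of $Y$ are independent and have exchangeable increments. By Lemma \ref{l:stick}, we may therefore replace $M_i$ by $\sum_kZ_{ik}^-$. Here $Z_{ik}$ is the increment of $Y$ over the $k$-th stick $I_{ik}$ of $I_i$, and the two intervals are broken independently. Given $\sigma$ and the sticks, the $Z_{ik}$ are independent centred Gaussian variables with variances $2\sigma(I_{ik})$, where $\sigma(I)$ is the increment of $\sigma$ over $I$.

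\emph{Upper bound.} The probability is at most $e^2\,\E\exp(-\sum_{i,k}Z_{ik}^-/a_i)$. Let $\chi$ be $0$ with probability $1/2$, and the square of a standard Cauchy variable otherwise. If $Z$ is centred Gaussian with variance $2\tau$, then $\E e^{-Z^-/a}=\E e^{-\chi\tau/a^2}$. Moreover, for disjoint intervals $J_k$ and numbers $\theta_k\ge0$,
$$
\E e^{-\sum_k\theta_k\sigma(J_k)}=e^{-\beta\sum_k\theta_k|J_k|}\prod_j\Big(1-\sum_k|J_k|(1-e^{-\theta_ks_j})\Big)\le e^{-\sum_k|J_k|\varphi(\theta_k)} .
$$
Apply this to the sticks, with an independent copy of $\chi$ for each, and use $\varphi(\chi a^{-2})\ge(1\wedge\chi)\varphi(a^{-2})$. We find that the probability is at most $e^2\prod_i\Psi(v_i\varphi(a_i^{-2}))$. Here
$$
\Psi(s):=\E\prod_{J\text{ stick of }[0,s]}w(|J|),\qquad w(u):=\E e^{-u(1\wedge\chi)}\le1\wedge\big(\tfrac12+cu^{-1/2}\big).
$$
The function $\Psi$ is nonincreasing and at most $1$. Evaluate it at an exponential variable with mean $s\ge1$ and use the Poisson description of the sticks. This gives
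$$
(1-e^{-1})\Psi(s)\le\exp\Big(-\int_0^\infty(1-w(u))e^{-u/s}\frac{du}u\Big)\le\exp\Big(-\int_1^s\Big(\frac12-\frac c{\sqrt u}-\frac us\Big)\frac{du}u\Big)\le\frac c{\sqrt s}.
$$

\emph{Lower bound.} Let $\eta_i=v_i\wedge(16\varphi(a_i^{-2}))^{-1}$. Let $N_i$ be the number of sticks removed from $I_i$ until the remaining length is at most $\eta_i$. If $\eta_i=v_i$, then $N_i=0$. Otherwise $N_i-1$ is Poisson with mean $\log(v_i/\eta_i)$. In both cases $\E2^{-N_i}\ge\frac12(\eta_i/v_i)^{1/2}$.

Condition on the first $N_1$ sticks of $I_1$ and the first $N_2$ sticks of $I_2$. By Lemma \ref{l:stick} and Doob's inequality,
$$
\P\Big(\sum_{k>N_i}Z_{ik}^->a_i\Big)\le\P\big(\inf_{[0,\eta_i]}Y<-a_i\big)\le\E\big[1\wedge(2\sigma_{\eta_i}a_i^{-2})\big]\le4\eta_i\varphi(a_i^{-2})\le\frac14 .
$$
The signs of the $Z_{ik}$ with $k\le N_i$ are fair and independent of these two sums. Requiring all of them to be positive gives $\P(M_1\le a_1,M_2\le a_2)\ge\frac12\E2^{-N_1}\E2^{-N_2}$. \qed

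\begin{prop}\label{p:average}
Let $\RR$ be the closure of $\sigma([0,1])$ and let $\lambda\ge1/T$. Then for all $a_1,a_2>0$,
$$
\E\,\FF_\RR(1/\lambda)\asymp\prod_{i=1}^2\Big(1\wedge\frac{\varphi(\lambda)}{\varphi(a_i^{-2})}\Big)^{1/2}.
$$
\end{prop}

\pf Let $v_1,v_2$ be the first and the last spacing of $n\ge1$ independent uniform points in $[0,1]$. For $n=1$ we have $v_2=1-v_1$, and for $n\ge2$ the joint density is $n(n-1)(1-v_1-v_2)^{n-2}$. Hence, uniformly in $n$,
\begin{equation}\label{e:spacings}
\E\prod_{i=1}^2\big(1+(nv_i)^{-1/2}\big)\le c,\qquad\P(nv_1\le1,\ nv_2\le1)\ge c^{-1}.
\end{equation}

Place on $[0,T]$ an independent Poisson process of rate $\lambda$. Let $A$ be the event that it has a point. On $A$, let $e_1$ be its first point and $T-e_2$ its last point. We claim that for fixed $\RR$,
\begin{equation}\label{e:marks}
\FF_\RR(1/\lambda)\asymp\E\big[F_\RR(a_1,e_1)F_{T-\RR}(a_2,e_2);\,A\big].
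\end{equation}
Since $\lambda T\ge1$, the event $\{e_1\vee e_2\le1/(2\lambda)\}$ has probability at least $(1-e^{-1/2})^2$. So the right side is at least $c^{-1}\FF_\RR(1/\lambda)$. Conversely, Lemma \ref{l:doubling} bounds the integrand by $16\FF_\RR(1/\lambda)\prod_i(1+(\lambda e_i)^{-1/2})$. Given that there are $n'\ge1$ points, \eqref{e:spacings} bounds the mean of the last product by $c(1+n'/(\lambda T))$. As $\E n'=\lambda T$, this proves \eqref{e:marks}.

Now mark each jump of $\sigma$ whose gap in $\RR$ contains a Poisson point. Mark also each time $v$ for which $\sigma_v$ is a Poisson point. The $j$-th jump is marked with probability $1-e^{-\lambda s_j}$, independently of the other jumps and of the $U$'s. The marks of the second kind form an independent Poisson process of rate $\beta\lambda$ on $[0,1]$. So the total number $n$ of marks satisfies
$$
{\rm Var}\,n\le\E n=\varphi(\lambda),\qquad\varphi(\lambda)\ge1-e^{-1},\qquad A=\{n\ge1\}.
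$$

Condition on $n\ge1$ and on the set of marked jumps. The times of the marks are $n$ independent uniform points. They are independent of the process $\sigma^0$ obtained by deleting the marked jumps, and the exponent $\varphi^0$ of $\sigma^0$ satisfies $\varphi-n\le\varphi^0\le\varphi$. Let $v_1,v_2$ be the first and the last spacing of these times. Then $\RR\cap[0,e_1]$ and $(T-\RR)\cap[0,e_2]$ are the sets $\RR_1$ and $\RR_2$ of Lemma \ref{l:blocks} for $\sigma^0$.

By that lemma and \eqref{e:spacings}, the conditional mean of the integrand in \eqref{e:marks} is comparable to $\prod_i(1+\varphi^0(a_i^{-2})/n)^{-1/2}$. This in turn is comparable to $\prod_i(1+\varphi(a_i^{-2})/n)^{-1/2}$.

It remains to replace $n$ by $\varphi(\lambda)$. For the upper bound this costs a factor $\E[1+n/\varphi(\lambda)]=2$. For the lower bound, the Paley--Zygmund inequality gives $\P(n\ge\varphi(\lambda)/2)\ge c^{-1}$. \qed

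\noindent{\bf Proof of Theorem \ref{t:main}.} Let $\RR_t$ be the closure of $\{S_s:s\le t\}$. Conditioning on $S$ shows that the transition density of the killed process is $\E[g(S_t,r)Q_{\RR_t}(x,y)]$, where the bridge has duration $T=S_t$. Taking the closure adds only countably many times, at which the bridge a.s.\ avoids $\partial D$. By the strong Markov property of $W$, this is the usual version of the density, given by Hunt's formula. Thus
\begin{equation}\label{e:GD}
G_D(x,y)=\int_0^\infty\E\big[g(S_t,r)\,Q_{\RR_t}(x,y)\big]\,dt .
\end{equation}
For $T=S_t$ we have $\ell^{-2}=\lambda_t$. By Proposition \ref{p:average}, the conditional mean of $\FF_{\RR_t}(\ell^2)$ given the jump sizes is comparable to $\Theta_t$.

Write $\GG=\GG(a_1,a_2,r)$. We split the expectations in \eqref{e:GD} and \eqref{e:defG} according to the events
$$
A_1=\{\Omega(r)^2\le S_t\le T_0\},\qquad A_2=\{S_t<\Omega(r)^2,\ S_t\le T_0\},\qquad A_3=\{S_t>T_0\}.
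$$

\emph{Step 1: the main part.} By Proposition \ref{p:bridge}(a) and (b), the contributions of $A_1$ to $G_D(x,y)$ and to $\GG$ are comparable.

\emph{Step 2: the remainder.} We show that $A_2$ and $A_3$ contribute at most $cV(a_1)V(a_2)$ to both quantities. Adding a jump lowers the variable $H^*_t$ of \eqref{e:finite} by a factor of at most $\sqrt2$. So Lemma \ref{l:mecke} with $u_0=\infty$ and \eqref{e:finite} give
$$
\int_0^\infty\E[H_t^*\Gamma_t]\,dt\le cV(a_1)V(a_2).
$$
It therefore suffices to bound each integrand, conditionally on the jump sizes, by $cH_t^*\Gamma_t$. Write $T=S_t$, and recall that $r,a_1,a_2\le{\rm diam}\,D$.

On $A_2$ we have $r^2/T>\omega(r)^{-2}$. Since $\omega$ is bounded and satisfies the last bound in \eqref{e:omega},
$$
g(T,r)e^{c\,\Omega(r)/\sqrt T}\le c\,T^{-d/2}e^{-r^2/(8T)}\le c\,T^2r^{-d-4}e^{-1/(16\omega(r)^2)}\le c\,T^2 .
$$
Also $\Theta_t\le c\,\Gamma_t/T$ by \eqref{e:ThGa}, and $T\le\sqrt2H^*_t$. Together with Proposition \ref{p:bridge}(a), this bounds both integrands on $A_2$.

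On $A_3$, \eqref{e:ThGa} gives $g(T,r)\Theta_t\le c\,T^{-1/2}\Gamma_t\le cH_t^*\Gamma_t$. For the integrand of $G_D$, note that
$$
m(\RR_t)=bt+\sum_{s\le t}1\wedge(S_s-S_{s-})\ge\phi_t(1).
$$
Propositions \ref{p:bridge}(c) and \ref{p:average}, with $\lambda=1/T_0$, then give the bound $c\,e^{-\phi_t(1)/c}\phi_t(1)\Gamma_t\le cH^*_t\Gamma_t$.

\emph{Step 3: absorbing the remainder.} By Steps 1 and 2, it suffices to prove that both $\GG$ and $G_D(x,y)$ are at least $c^{-1}V(a_1)V(a_2)$. By \eqref{e:ThGa},
$$
\GG\ge c^{-1}I,\qquad\text{where } I:=\int_0^\infty\E[\Gamma_t;\,1\le S_t\le2]\,dt .
$$
If $D$ is connected, Proposition \ref{p:bridge}(b) gives $G_D(x,y)\ge c^{-1}I$ as well.

Since $\phi$ is unbounded, $S$ has a drift or arbitrarily small jumps, so $U([1,2])>0$. Hence $\P(1\le S_t\le2)\ge c_1$ for $t$ in a bounded set of positive measure. For such $t$ and a large $c_2$, Markov's inequality gives $\P(\phi_t(a_i^{-2})>c_2\phi(a_i^{-2}))\le c_1/4$. As $\phi(a_i^{-2})$ is bounded below, we get $I\ge c^{-1}V(a_1)V(a_2)$.

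Finally, let $D$ be disconnected and $\mu\ne0$. The set $D$ has finitely many components. They are $C^{1,\rm Dini}$ domains at positive distances from each other. If $x$ and $y$ lie in the same component, use the connected case and domain monotonicity. Otherwise, let $x\in D_1$ and $y\in D_2$. The Ikeda--Watanabe formula and the connected case give
$$
G_D(x,y)\ge j({\rm diam}\,D)\int_{D_1}G_{D_1}(x,z)\,dz\int_{D_2}G_{D_2}(z,y)\,dz\ge c^{-1}V(a_1)V(a_2).
$$
\qed

\section{Explicit Green function estimates}

We now estimate $\GG$. In Lemmas \ref{l:D}--\ref{l:K} and Proposition \ref{p:G}, the constants depend only on $d$. Fix $r>0$ and write
$$
f(s)=g(s,r),\quad p(t)=p(t,r),\quad q=\phi(r^{-2}),\quad\gamma=\frac{d^2}{r^2},\quad\lambda^*(s)=\frac{r^2}{s^2}+\frac1{r^2}\ge\frac2s .
$$
We have $(\log f)'=r^2/(4s^2)-d/(2s)$, and $r^2/(4s^2)-k/s\ge-k^2/r^2$ for every $k$. Also $(\log\lambda^*)'\ge-2/s$. Therefore
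\begin{equation}\label{e:quasi}
f(s),\ \ f(s)/s\ \text{ and }\ f(s)\lambda^*(s)\ \text{ have logarithmic derivatives at least }-(d/2+2)^2r^{-2}.
\end{equation}
Put $\DD(t):=p'(t)+\phi(\gamma)p(t)$. Note that $\phi(\gamma)\le d^2q$ and $p(0)=p(\infty)=0$.

\begin{lemma}\label{l:D}
For all $t,\lambda>0$,
$$
\E\big[f(S_t)\phi_t(\lambda^*(S_t))\big]\le8t\DD(t),\qquad\E\big[f(S_t)\phi_t(\lambda)\big]\le t\phi(\lambda)p(t)+t\DD(t).
$$
\end{lemma}

\pf The function $f$, with $f(0)=0$, is in the domain of the generator of $S$. Hence
$$
\DD(t)=\E\Big[b(f'+\gamma f)(S_t)+\int\big(f(S_t+u)-e^{-\gamma u}f(S_t)\big)\mu(du)\Big].
$$
We have $(\log f)'+\gamma\ge\lambda^*/8$, and $\lambda^*$ is decreasing. So $f'+\gamma f\ge f\lambda^*/8$ and
$$
f(s+u)-e^{-\gamma u}f(s)\ge\tfrac18f(s+u)\big(1-e^{-u\lambda^*(s+u)}\big)\ge0 .
$$
With \eqref{e:mecke}, this gives the first bound. The second follows from \eqref{e:mecke} and the inequality
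$$
(1-e^{-\lambda u})f(s+u)\le(1-e^{-\lambda u})f(s)+\big(f(s+u)-e^{-\gamma u}f(s)\big).
$$
\qed

\begin{prop}\label{p:G}
Suppose that $|a_1-a_2|\le r$, and put $\Pi_0:=V(a_1\wedge r)V(a_2\wedge r)/V(r)^2$. Then
\begin{equation}\label{e:Gtwo}
c^{-1}\Pi_0V(r)^2K(r)\le\GG(a_1,a_2,r)\le c\,\Pi_0\,G(r).
\end{equation}
Moreover,
\begin{equation}\label{e:Gbd}
\limsup_{a_1,a_2\to0}\frac{\GG(a_1,a_2,r)}{V(a_1)V(a_2)}\le c\,K(r).
\end{equation}
\end{prop}

\pf \emph{Upper bound.} By the Cauchy--Schwarz inequality, it suffices to show for $a\in\{a_1,a_2\}$ that
$$
I:=\int_0^\infty\E\Big[f(S_t)\Big(1\wedge\frac{\phi_t(\lambda_t)}{\phi_t(a^{-2})}\Big)\Big]dt\le c\Big(1\wedge\frac q{\phi(a^{-2})}\Big)G(r).
$$
Since $I\le G(r)$, we may assume that $\phi(a^{-2})\ge4q$. Then $a<r$ and $a_1+a_2\le3r$, so $\lambda_t\le19\lambda^*(S_t)$. The expression under the expectation is thus at most $cH_t/(1+\phi_t(a^{-2}))$, where $H_t=f(S_t)\phi_t(\lambda^*(S_t))$. For $u\le r^2$, \eqref{e:quasi} gives
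$$
H_t^u\ge f(S_t+u)\frac{\lambda^*(S_t+u)}{\lambda^*(S_t)}\,\phi_t(\lambda^*(S_t))\ge c^{-1}H_t .
$$
By Lemmas \ref{l:mecke} and \ref{l:D},
$$
I\le\frac c{\phi(a^{-2})}\int_0^\infty\DD(t)\,dt=\frac{c\,\phi(\gamma)}{\phi(a^{-2})}\,G(r).
$$

\emph{Lower bound.} Let $\bar a_i=a_i\wedge r$ and
$$
N_t:=\sum_{i=1}^2\frac q{\phi(\bar a_i^{-2})}\big(1+\phi_t(\bar a_i^{-2})\big).
$$
By \eqref{e:ThGa} and the arithmetic-geometric mean inequality, $\Theta_t\ge c^{-1}\Pi_0/N_t$. By Lemma \ref{l:D},
$$
\E[f(S_t)N_t]\le2(1+qt)p(t)+2t\DD(t).
$$
Let $w(t)=(1+qt)^{-1}$ and $J=\int_0^\infty wp\,dt$, so that $J\le K(r)/q<\infty$. Since $|(tw^2)'|\le w$, an integration by parts gives $\int_0^\infty w^2\,\E[f(S_t)N_t]\,dt\le cJ$. The Cauchy--Schwarz inequality now gives
$$
J^2\le cJ\int_0^\infty\E[f(S_t)/N_t]\,dt,\qquad\text{so that}\qquad\GG\ge c^{-1}\Pi_0J .
$$
To compare $J$ with $K(r)$, note that $\phi_t(\lambda^*(S_t))\ge1-e^{-1}$. Thus $p(t)/t\le c\,\DD(t)$ by Lemma \ref{l:D}. Using $1/t=w/t+qw$ and $|w'|\le qw$, we get
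$$
K(r)\le c\int_0^\infty w\DD\,dt+qJ\le c\,qJ .
$$

\emph{Proof of \eqref{e:Gbd}.} Let $a_1,a_2$ be so small that $\phi(a_i^{-2})\ge4q$. By \eqref{e:quasi}, Lemma \ref{l:mecke} applies with $u_0=r^2$ to $f(S_t)$ and to $f(S_t)/S_t$. So \eqref{e:ThGa} gives
$$
\GG\le cV(a_1)V(a_2)\Big(K(r)+(a_1+a_2)^2\int_0^\infty\E[f(S_t)/S_t]\,\frac{dt}t\Big).
$$
The last integral is finite by \eqref{e:finite}. \qed

Let $\nu(ds):=\int_0^\infty\P(S_t\in ds)\,dt/t$. Then $K(r)=\int f\,d\nu$ and
\begin{equation}\label{e:nu}
\int e^{-\lambda s}s\,\nu(ds)=\frac{\phi'(\lambda)}{\phi(\lambda)}\le\frac1\lambda,\qquad\text{so that}\qquad s\,\nu(ds)=\big(b\delta_0+s\,\mu(ds)\big)*U .
\end{equation}

\begin{lemma}\label{l:K}
For every $r>0$ we have $j(r)V(r)^2\le cK(r)$. If $d\ge3$, then also
$$
G(2r)\le cV(r)^2K(r),\qquad G(r)\le cV(r)^2\big(1+K(r)\log(e+1/r)\big).
$$
\end{lemma}

\pf Let $\gamma'=(d/2+2)^2r^{-2}$. By \eqref{e:nu} and \eqref{e:quasi},
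$$
K(r)\ge\iint\frac{f(u+v)}{u+v}\,u\,\mu(du)U(dv)\ge\iint f(u)e^{-\gamma'v}\mu(du)U(dv)=\frac{j(r)}{\phi(\gamma')} .
$$
This is the first claim.

Let $d\ge3$, and choose $R>r$ such that $q':=\phi(R^{-2})$ equals $e^{-5}q$. By \eqref{e:nu},
$$
5=\int(e^{-s/R^2}-e^{-s/r^2})\,\nu(ds)\le\int_{s<r^2}\frac s{r^2}\,\nu(ds)+\nu([r^2,R^2])+\int_{s>R^2}e^{-s/R^2}\nu(ds).
$$
Again by \eqref{e:nu}, the two integrals on the right are at most $e$ and $1$. Thus $\nu([r^2,R^2])\ge1$, and so $K(r)\ge c^{-1}R^{-d}$.

We have $\P(S_t\le R^2)\le e^{1-q't}$. Every interval of length $R^2$ therefore has $U$-measure at most $U([0,R^2])\le e/q'$. Since $d\ge3$,
$$
\int_{s>R^2}s^{-d/2}\,U(ds)\le cR^{-d}/q\le cK(r)/q .
$$
This bounds the contribution of $\{S_t>R^2\}$ to both $G(r)$ and $G(2r)$.

If $s'\ge s''$, then $g(s'+s'',2r)\le g(s',r)$. Writing $S_{2t}$ as a sum of two independent copies of $S_t$, we get
$$
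\E[g(S_{2t},2r);\,S_{2t}\le R^2]\le2p(t)\,\P(S_t\le R^2)\le\frac{2p(t)}{q't}.
$$
Integration in $t$ gives the bound on $G(2r)$.

For the last claim, put $t_1=d\log(e+1/r)/q'$. Then $\int_0^{t_1}p\,dt\le t_1K(r)$. Since $f\le cr^{-d}$, we also have
$$
\int_{t_1}^\infty\E[f(S_t);\,S_t\le R^2]\,dt\le cr^{-d}e^{-q't_1}/q'\le c/q .
$$
\qed

\noindent{\bf Proof of Theorem \ref{t:iff}.} We have $|a_1-a_2|\le r$ and $V(2r)\le2V(r)$, so $\Pi(x,y)\asymp\Pi_0$. Part (i) now follows from Theorem \ref{t:main} and \eqref{e:Gtwo}.

In the transient case, $G$, $K$ and $V$ are finite, positive and continuous on $(0,\infty)$. Hence (i) gives the sufficiency of \eqref{e:crit}.

Let $d\ge2$. For every small $r>0$ there are two points of $\partial D$ at distance $r$. Approach them by $x,y\in D$. We may keep $|x-y|=r$ by translating both points along the inner normal at one of them, since the two normals are close. Theorem \ref{t:main} and \eqref{e:Gbd} then yield $x,y\in D$ with
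\begin{equation}\label{e:attained}
|x-y|=r\qquad\text{and}\qquad G_D(x,y)\le c\,\Pi(x,y)V(r)^2K(r),
\end{equation}
where $c$ does not depend on $r$. So \eqref{e:KSV} implies \eqref{e:crit}.

Part (iii) follows from Lemma \ref{l:K}. \qed

\noindent{\bf Proof of Theorem \ref{t:log}.} Part (i) follows from Theorem \ref{t:iff}(i) and Lemma \ref{l:K}, because $K(r)\ge K({\rm diam}\,D)>0$.

For (ii), let $u_n=16^{4^n}$, $n\ge1$, and define $\phi$ by
$$
\frac1{\phi(\lambda)}=\frac1\lambda+\sum_{n\ge1}\frac{\sqrt{u_n}}{\lambda+u_n}.
$$
The right side is a Stieltjes function, so $\phi$ is a complete Bernstein function \cite[Theorem 7.3]{SSV}. It is unbounded, $\phi(0+)=0$, and $b=\lim_{\lambda\to\infty}\phi(\lambda)/\lambda=0$. By \eqref{e:attained}, it suffices to find $r_n\to0$ such that $V(r_n)^2K(r_n)\le c\,G(r_n)/\log(1/r_n)$.

We use the resolvent kernel of Brownian motion and its standard estimate for $d\ge3$,
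$$
Y_u(r):=\int_0^\infty e^{-us}g(s,r)\,ds\asymp r^{2-d}(1+r\sqrt u)^{(d-3)/2}e^{-r\sqrt u}.
$$
Since $U(ds)=(1+\sum_n\sqrt{u_n}e^{-u_ns})\,ds$, we have $G\ge\sqrt{u_n}\,Y_{u_n}$.

By \cite[Theorem 6.10]{SSV}, $\phi'(\lambda)/\phi(\lambda)=\int_0^\infty(\lambda+u)^{-2}\eta(u)\,du$ for a function $\eta$ with values in $[0,1]$. By Stieltjes inversion, $\eta(u)=\pi^{-1}\arg\phi(-u+i0)$ a.e. Comparing with \eqref{e:nu}, we obtain $K(r)=\int_0^\infty Y_u(r)\eta(u)\,du$.

For $n\ge2$ we have $1+\sum_{k<n}\sqrt{u_k}\le2u_n^{1/8}$. Hence for $4u_n^{5/8}<u<u_n$,
$$
\frac1{\phi(-u)}\ge u_n^{-1/2}-\frac{4u_n^{1/8}}u>0,
$$
and so $\eta=0$ on this interval.

Put $M_n=\frac14\log u_n$ and $r_n=M_n/\sqrt{u_n}$. Then $M_n\asymp\log(1/r_n)$ and $Y_{u_n}(r_n)\ge c^{-1}u_n^{-1/4}r_n^{2-d}$. Therefore
$$
K(r_n)\le c\,u_n^{5/8}r_n^{2-d}+\int_{u_n}^\infty Y_u(r_n)\,du\le c\,\frac{u_n}{M_n}\,Y_{u_n}(r_n).
$$
Also $V(r_n)^2=1/\phi(r_n^{-2})\le2u_n^{1/8}r_n^2+2u_n^{-1/2}\le c\,u_n^{-1/2}$. Multiplying the last two bounds gives
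$$
V(r_n)^2K(r_n)\le c\,\frac{\sqrt{u_n}\,Y_{u_n}(r_n)}{M_n}\le c\,\frac{G(r_n)}{\log(1/r_n)} .
$$
\qed

\begin{thebibliography}{99}
\small

\bibitem{AU} O. Angtuncio Hern\'andez and G. Uribe Bravo, Dini derivatives for exchangeable increment processes and applications. arXiv:1903.04745.

\bibitem{AN} D. E. Apushkinskaya and A. I. Nazarov, A counterexample to the Hopf--Oleinik lemma (elliptic case). {\it Anal. PDE} {\bf 9} (2016), 439--458.

\bibitem{AK} F. Aurzada and T. Kramm, First exit of Brownian motion from a one-sided moving boundary. arXiv:1203.4691.

\bibitem{BGR1} K. Bogdan, T. Grzywny and M. Ryznar, Dirichlet heat kernel for unimodal L\'evy processes. {\it Stochastic Process. Appl.} {\bf 124} (2014), 3612--3650.

\bibitem{BGR2} K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and survival probability for unimodal L\'evy processes. {\it Probab. Theory Related Fields} {\bf 162} (2015), 155--198.

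\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Dirichlet heat kernel estimates for rotationally symmetric L\'evy processes. {\it Proc. Lond. Math. Soc.} {\bf 109} (2014), 90--120.

\bibitem{CS} Z.-Q. Chen and R. Song, Estimates on Green functions and Poisson kernels for symmetric stable processes. {\it Math. Ann.} {\bf 312} (1998), 465--501.

\bibitem{CKK} S. Cho, J. Kang and P. Kim, Estimates of Dirichlet heat kernels for unimodal L\'evy processes with low intensity of small jumps. arXiv:1901.08745.

\bibitem{GR} F. Grube and X. Ros-Oton, Boundary regularity for general elliptic operators of order $2s$. arXiv:2605.18711.

\bibitem{G} T. Grzywny, On Harnack inequality and H\"older regularity for isotropic unimodal L\'evy processes. {\it Potential Anal.} {\bf 41} (2014), 1--29.

\bibitem{GK} T. Grzywny and M. Kwa\'snicki, Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes. {\it Stochastic Process. Appl.} {\bf 128} (2018), 1--38.

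\bibitem{KR} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I. {\it J. Multivariate Anal.} {\bf 10} (1980), 467--498.

\bibitem{KM1} P. Kim and A. Mimica, Green function estimates for subordinate Brownian motions: stable and beyond. {\it Trans. Amer. Math. Soc.} {\bf 366} (2014), 4383--4422.

\bibitem{KM2} P. Kim and A. Mimica, Estimates of Dirichlet heat kernels for subordinate Brownian motions. arXiv:1708.08606.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, Two-sided Green function estimates for killed subordinate Brownian motions. {\it Proc. Lond. Math. Soc.} {\bf 104} (2012), 927--958.

\bibitem{KSV2} P. Kim, R. Song and Z. Vondra\v{c}ek, Potential theory of subordinate Brownian motions with Gaussian components. {\it Stochastic Process. Appl.} {\bf 123} (2013), 764--795.

\bibitem{Ku} T. Kulczycki, Properties of Green function of symmetric stable processes. {\it Probab. Math. Statist.} {\bf 17} (1997), 339--364.

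\bibitem{Ma} J. Malmquist, Towards a characterization of elliptic Harnack inequality for jump processes. arXiv:2511.08956. See also J. Malmquist and M. Murugan, arXiv:2209.09778.

\bibitem{PU} J. Pitman and G. Uribe Bravo, The convex minorant of a L\'evy process. {\it Ann. Probab.} {\bf 40} (2012), 1636--1674.

\bibitem{Pr} A. Pr\'ekopa, On logarithmic concave measures and functions. {\it Acta Sci. Math. (Szeged)} {\bf 34} (1973), 335--343.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, {\it Bernstein Functions: Theory and Applications}. De Gruyter, Berlin, 2010.

\bibitem{Sp} F. Spitzer, A combinatorial lemma and its application to probability theory. {\it Trans. Amer. Math. Soc.} {\bf 82} (1956), 323--339.

\bibitem{Uc} K. Uchiyama, Brownian first exit from and sojourn over one sided moving boundary and application. {\it Z. Wahrsch. Verw. Gebiete} {\bf 54} (1980), 75--116.

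\bibitem{Wa} J.-M. Wang, Dirichlet heat kernel estimates of subordinate diffusion processes with diffusive components in $C^{1,\alpha}$ open sets. arXiv:2403.06791.

\end{thebibliography}
\end{document}
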